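\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bt}{\mathbf t}
\newcommand{\bo}{\mathbin{\bar\otimes}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
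\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[When tensor products preserve elementarity]{When tensor products of tracial von Neumann algebras preserve elementarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For separable tracial von Neumann algebras $M$ and $P$, the theory of $N\bo P$ is the same for all $N\equiv M$ if and only if one of $M$ and $P$ is type I, or $P$ is amenable and the type II part of $M$ is McDuff. In every other case continuum many theories occur. The proof interprets arithmetic with set quantifiers in tensor products.
\end{abstract}

\maketitle

Jekel asked whether the theory of a tensor product of tracial von Neumann algebras is determined by the theories of the two algebras (\cite[\S 5.1]{Je}). Farah and Ghasemi proved that it is, and that elementary embeddings are preserved as well, when one of the algebras is type I (\cite[Theorem~1]{FG}). They also observed that tensoring with the hyperfinite II$_1$ factor $R$ preserves elementarity among McDuff factors (\cite[\S 5]{FG}). The corresponding question for free products has since been answered in the negative by Peterson (\cite{Pe}).

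We show that, up to direct integrals, the two cases found by Farah and Ghasemi are the only ones (see \S\ref{S.prelim} for terminology).

\begin{thm}\label{T.main}
For separable tracial von Neumann algebras $M$ and $P$ the following are equivalent.
\begin{enumerate}
\item\label{m1} One of $M$ and $P$ is type I, or else $P$ is amenable and almost every II$_1$ factor in the central decomposition of $M$ is McDuff.
\item\label{m2} If $N_1\preceq N_2$ and $N_1\equiv M$, then $N_1\bo P\preceq N_2\bo P$.
\item\label{m3} If $N\equiv M$, then $N\bo P\equiv M\bo P$.
\item\label{m4} The algebras $N\bo P$, for separable $N\succeq M$, have fewer than $2^{\aleph_0}$ distinct theories.
\end{enumerate}
\end{thm}

Thus for separable II$_1$ factors preservation holds exactly when $M$ is McDuff and $P\cong R$. Separability of $P$ cannot be omitted (Proposition~\ref{P.big}). If both algebras are allowed to vary, we obtain the converse to the theorem of Farah and Ghasemi for every pair of algebras.

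\begin{thm}\label{T.converse}
Let $M$ and $P$ be arbitrary tracial von Neumann algebras. Then $M_1\bo P_1\equiv M\bo P$ for all $M_1\equiv M$ and $P_1\equiv P$ if and only if one of $M$ and $P$ is type I. If neither is, then the algebras $M_1\bo P_1$ have $2^{\aleph_0}$ distinct theories.
\end{thm}

The work is in the implication from \eqref{m4} to \eqref{m1}. A sufficiently saturated II$_1$ factor $N$ has definable sets that contain any prescribed sequence of matrix tuples, along with nonstandard terms of that sequence (\S\ref{S.def}). In \S\ref{S.arith} we show that, outside of case \eqref{m1}, a formula evaluated in $N\bo P$ tells the standard terms from the nonstandard ones. When $P$ is nonamenable, this formula asks for a table of all products of length $n$ of certain unitaries in $P$, and a martingale estimate shows that the table exists only for standard $n$. We can then quantify over natural numbers and over sets of them. In \S\ref{S.vNA} we pass to algebras with center and count the theories by means of the basis theorem for $\Sigma^1_2$ sets.

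The use of spectral gap and quantum expanders for definability comes from \cite{Go} and \cite{FJP}. Definability in matrix ultraproducts was recently used in \cite{AG} and \cite{AT} to separate their theories, and we define a finite group by a multiplicative unitary as in \cite{AG}. Rigidity of property (T) subalgebras with factorial relative commutant is used in \cite{Pe}. The non-McDuff case rests on a theorem of Marrakchi (\cite{Ma}).

\section{Preliminaries}\label{S.prelim}

We refer to \cite{Ta} for von Neumann algebras, \cite{BBHU} for continuous logic, and \cite{Ke}, \cite{Mo} for descriptive set theory. An algebra is \emph{separable} if its predual is. Matrix subalgebras are unital, conditional expectations preserve the trace, and $\cU$ is a fixed nonprincipal ultrafilter on $\bbN$. Averaging shows that for $B\subseteq A$ and $z\in A$ we have
\begin{equation}\label{eq.avg}
\|z-E_{B'\cap A}(z)\|_2\leq \sup_{w\in U(B)}\|[z,w]\|_2 .
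\end{equation}

\subsection{Elementarity}
We write $\equiv$ for elementary equivalence and $\preceq$ for elementary inclusion. Variables range over the operator norm unit ball, and $\|\bar y\|_2=\max_j\|y_j\|_2$. Uniform limits of formulas are also called formulas, so that formulas are the continuous functions on the compact metrizable spaces of types. A \emph{copy} of a tuple in $\bbM_d$ is its image under a unital embedding of $\bbM_d$. In a II$_1$ factor $A$ one may quantify over unitaries, over the copies of a given tuple, and over $\bbM_d(A)$. In particular
\[
d^*(\bar y,\bar y')=\inf_{w\in U(A)}\|w\bar yw^*-\bar y'\|_2
\]
is a formula. Among separable II$_1$ factors the McDuff property is axiomatizable (\cite[Proposition~3.9]{FHS}). A nonseparable II$_1$ factor is called McDuff if it satisfies these axioms.

\emph{Basic} formulas are built from real parts of traces of $*$-polynomials over $\bbQ[i]$ by rational affine combinations, $\max$, $\min$, $\sup$, and $\inf$. They form a countable dense set. We will often use the following consequence of density.
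\begin{enumerate}
\item[(Sep)] If a formula is $\leq r$ on one class of pairs $(A,\bar a)$ and $\geq r'>r$ on another, then some $[0,1]$-valued basic formula is $0$ on the first class and $1$ on the second.
\end{enumerate}

\begin{lemma}\label{L.LS}
If $P$ is separable, then every separable subset of a tracial von Neumann algebra $A$ is contained in a separable $N\preceq A$ such that $N\bo P\preceq A\bo P$.
\end{lemma}

\begin{proof}
Every separable subalgebra of $A\bo P$ lies in $A_0\bo P$ for a separable $A_0\subseteq A$. Apply the L\"owenheim--Skolem theorem alternately in $A$ and in $A\bo P$, and take the closure of the union.
\end{proof}

\subsection{Direct integrals}
The \emph{fibers} of a separable tracial von Neumann algebra $A$ are the factors in its central decomposition $A=\int^\oplus A_\omega\,d\mu(\omega)$. Direct sums and direct integrals preserve $\equiv$ and $\preceq$ (\cite[Corollary~3.8]{FG}). The next lemma is essentially due to Gao and Jekel (\cite{GJ}, see also \cite{BY}). We include a proof of the form that we need.

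\begin{lemma}\label{L.fibers}
For every formula $\varphi(\bar x)$ there is a formula whose value at a tuple $\bar a$ in a separable algebra $A$ is $\int\varphi^{A_\omega}(\bar a_\omega)\,d\mu(\omega)$. Hence the distribution of the type of $\bar a_\omega$ in $A_\omega$ is a weak$^*$-continuous function of the type of $\bar a$ in $A$.
\end{lemma}

\begin{proof}
Let $[\varphi](\bar a)$ be the central element $\omega\mapsto\varphi^{A_\omega}(\bar a_\omega)$. It suffices to prove by induction that $[\varphi]$ is a definable function. The center $Z$ is definable by \eqref{eq.avg}. So is the map $E_Z$, since
\[
\|z-E_Z(y)\|_2^2=\|z-y\|_2^2-\dist(y,Z)^2\qquad(z\in Z).
\]
This takes care of traces of polynomials. Connectives are uniform limits of polynomials, and definable functions are closed under uniform limits.

Let $\varphi=\sup_y\chi$ with $0\leq\chi\leq1$. By patching witnesses over a countable measurable partition, for every positive central contraction $z$ we get $\tau(z[\varphi](\bar a))=\sup_y\tau(z[\chi](\bar a,y))$. Thus $g(z)=\tau(z^2)-2\tau(z[\varphi](\bar a))$ is given by a formula on the definable set of such $z$. Since $\|z-[\varphi](\bar a)\|_2^2=g(z)-\inf g$, the function $[\varphi]$ is definable.
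\end{proof}

It follows that separable algebras $N_1\preceq N_2$ have the same type I central projection. Indeed, the largest central projection under which $N_1$ is $n$-subhomogeneous is central in $N_2$ and cuts out an $n$-subhomogeneous summand there. By the lemma, its trace equals that of the largest such projection of $N_2$.

\subsection{Expanders}
For a tuple $\bar v=(v_1,\dots,v_r)$ of unitaries let $T_{\bar v}(y)=\frac1r\sum_jv_jyv_j^*$. There are $r$ and $\lambda<1$ such that every $\bbM_d$ contains an $r$-tuple for which $T_{\bar v}$ has $L^2$-norm at most $\lambda$ on the matrices of trace zero. (For large $d$ see \cite{Ha}. For the remaining $d$ take any generating tuple that contains $1$.) We call such a tuple an \emph{expander}.

If $\bar v$ is an expander for a matrix subalgebra $C\subseteq A$, then $A=C\otimes(C'\cap A)$ gives $\|T_{\bar v}^j-E_{C'\cap A}\|\leq\lambda^j$ on $L^2(A)$. With $K=(1-\lambda)^{-1}$ we also get
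\begin{equation}\label{eq.gap}
\|w-E_{C'\cap A}(w)\|_2\leq K\|[\bar v,w]\|_2\qquad(w\in A).
\end{equation}
The estimates $\|T_{\bar v}^j-T_{\bar v}^{j+1}\|\leq2\lambda^j$ pass to ultraproducts, to subalgebras that contain $\bar v$, and to tensor products with other algebras. Whenever they hold, $T_{\bar v}^j$ converges at a fixed rate to the conditional expectation $E_{\bar v}$ onto the commutant of $\bar v$. An expression that involves $E_{\bar v}$ therefore agrees with a formula on all such tuples, and we treat it as a formula.

\section{Definability in \texorpdfstring{II$_1$}{II1} factors}\label{S.def}

\subsection{Lists of matrices}
Fix $\ell$ and a sequence $\bt=(\bar t_n)_{n\in\bbN}$ of $\ell$-tuples of unitary matrices, of arbitrary sizes. For $\nu\geq2$ we pack $\bar t_0,\dots,\bar t_{\nu-1}$ into a tuple $\bar x_\nu$ of matrices whose length depends only on $\ell$.

Replace these $\nu$ tuples by copies in a single matrix algebra $B$. Form the tensor product of copies of $\bbM_2(B)$ indexed by $\{*\}\cup\bbZ/\nu\bbZ$, called \emph{legs}, and two copies of $\bbM_\nu$. Let $x_j$ be the elementary tensor with $\operatorname{diag}(t_{n,j},1)$ on the leg $n$ for each $n<\nu$, and with $1$ elsewhere. Let $e$ be the matrix unit $e_{12}$ on the leg $*$, and let $s$ be the flip of the legs $*$ and $0$.

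With $\zeta=\exp(2\pi i/\nu)$, let $c$ be the cyclic shift of the legs in $\bbZ/\nu\bbZ$, tensored with $\operatorname{diag}(1,\zeta,\dots,\zeta^{\nu-1})$ in the first $\bbM_\nu$. Then $c^\nu=1$ and the $\nu$ spectral projections of $c$ have equal traces. So there is a unitary $h$ commuting with the second $\bbM_\nu$ such that $h^\nu=1$ and $ch=\zeta hc$. Let $C\cong\bbM_\nu$ be the algebra generated by $c$ and $h$, and let $\bar v$ be an expander for $C$. Identify the second $\bbM_\nu$ with another copy of $C$. In $C\otimes C$ let $J$ be the flip, and let $W$ be a unitary such that
\[
W(c\otimes1)W^*=c\otimes c,\qquad W(h\otimes1)W^*=h\otimes1 .
\]
Put $\bar x_\nu=(x_1,\dots,x_\ell,e,s,\bar v,J,W)$.

\begin{definition}\label{D.list}
A tuple $\bar a$ in a II$_1$ factor $N$ \emph{lists} $\bt$ if some elementary embedding of $N$ into an ultraproduct $\prod_\cV A_i$ of II$_1$ factors sends $\bar a$ to an ultraproduct of copies of $\bar x_{\nu_i}$, where $\lim_\cV\nu_i=\infty$. A tuple in $N$ is a \emph{nonstandard term} of $\bt$ if some elementary embedding of $N$ into an ultraproduct of II$_1$ factors sends it to an ultraproduct of copies of $\bar t_{n_i}$, where $\lim_\cV n_i=\infty$.
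\end{definition}

\begin{proposition}\label{P.list}
For every $\ell$ there is a formula $\theta(\bar x,\bar y)$ with the following property. If $\bar a$ lists $\bt$ in $N$, then there is $\cY\subseteq U(N)^\ell$ such that:
\begin{enumerate}[(a)]
\item\label{l.a} $\theta^{N\bo P}(\bar a,\bar y)=\dist(\bar y,\cY)$ for every finite factor $P$.
\item\label{l.b} The embedding that witnesses that $\bar a$ lists $\bt$ sends every member of $\cY$ to an ultraproduct of copies of $\bar t_{n_i}$, for some indices $n_i$.
\item\label{l.c} For every $n$ there are copies of $\bar t_n$ in $N$ arbitrarily close to $\cY$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w_j=zsz^*x_jzsz^*$ and
\[
F_j(\bar x,z)=e^*w_jew_j^*+w_jew_j^*e^* .
\]
This polynomial is $16$-Lipschitz in $z$. For $z=c^n$ the unitary $zsz^*$ flips the legs $*$ and $n$, so $w_j$ is an elementary tensor with $\operatorname{diag}(t_{n,j},1)$ on the leg $*$. Hence $\bar F(\bar x_\nu,c^n)$ is the copy $1_2\otimes\bar t_n$ on that leg.

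To define the powers of $c$, let $\gamma=\gamma_0+\gamma_1$, where
\begin{align*}
\gamma_0(z)&=\sup_w\bigl(\|[z,w]\|_2-2K\|[\bar v,w]\|_2\bigr),\\
\gamma_1(z)&=|1-\tau(zJzJWz^*W^*)| .
\end{align*}
Consider a copy of $\bar x_\nu$ in a II$_1$ factor. By \eqref{eq.gap}, $\gamma_0$ vanishes on the unit ball of $C$, and by \eqref{eq.avg}, $\gamma_0(z)\geq\|z-E_C(z)\|_2$. For a contraction $z=\sum_{p,q<\nu}z_{pq}c^ph^q$ in $C$ we compute, as in the Fourier analysis of the linearity test (\cite{BCHKS}),
\[
\tau(zJzJWz^*W^*)=\sum_{p,q}|z_{pq}|^2z_{p0} .
\]
So $\gamma(c^p)=0$. If $\gamma_1(z)<1$, then $\operatorname{Re}z_{p0}\geq1-\gamma_1(z)$ for some $p$, and therefore $\|z-c^p\|_2^2\leq2\gamma_1(z)$. Since $\gamma_1$ is $3$-Lipschitz, an arbitrary contraction $z$ with $\gamma(z)<1/3$ is within $\gamma(z)+\sqrt{6\gamma(z)}$ of a power of $c$. Thus the zero set $G$ of $\gamma$ consists of the powers of $c$, and every contraction $z$ satisfies
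\begin{equation}\label{eq.G}
\dist(z,G)\leq4\sqrt{\gamma(z)} .
\end{equation}

Now let $N\preceq\prod_\cV A_i$ witness that $\bar a$ lists $\bt$. By \eqref{eq.G}, the zero set of $\gamma$ in $\prod_\cV A_i$ is the ultraproduct of the zero sets, and it is definable over $\bar a$. Distance to a definable set is the same in an elementary submodel (\cite[\S 9]{BBHU}). Hence the zero set of $\gamma$ in $N$, from now on denoted $G$, also satisfies \eqref{eq.G}. Let $\cY=\{\bar F(\bar a,z):z\in G\}$. Then \ref{l.b} holds.

The formula $\gamma$ is universal and $N\bo P\subseteq\prod_\cV(A_i\bo P)$, so $\gamma^{N\bo P}$ vanishes on $G$. Let $z\in N\bo P$ be a contraction and let $z'=E_N(z)$. Since $P$ is a factor that commutes with $\bar v$, \eqref{eq.avg} gives $\|z-z'\|_2\leq\gamma_0^{N\bo P}(z)$. Also $\gamma_0^N(z')\leq\gamma_0^{N\bo P}(z)$, and so $\gamma^N(z')\leq4\gamma^{N\bo P}(z)$. By \eqref{eq.G} in $N$ and the trivial bound $\dist(z,G)\leq2$, we get $\dist(z,G)\leq9\sqrt{\gamma^{N\bo P}(z)}$. Therefore
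\[
\theta(\bar x,\bar y)=\inf_z\bigl(\|\bar y-\bar F(\bar x,z)\|_2+144\sqrt{\gamma(z)}\bigr)
\]
satisfies \ref{l.a}. The infimum of $\theta(\bar x_\nu,\cdot)$ over the copies of $\bar t_n$ is $0$ when $\nu>n$. The same then holds for $\bar a$ in $N$, and \ref{l.c} follows from \ref{l.a} with $P=\mathbb C$.
\end{proof}

\subsection{Natural numbers}
The group $\Gamma=\bbZ^3\rtimes\SL_3(\bbZ)$ has property (T) (\cite[\S 1.7]{BHV}). Fix a finite symmetric generating set, and identify a unitary representation of $\Gamma$ with the tuple of its values on this set. There is $\kappa>0$ such that any two representations $\pi,\pi'$ in a tracial von Neumann algebra $A$ with $d^*(\pi,\pi')<\kappa$ have a nonzero intertwiner in $A$. To see this, apply property (T) to $\xi\mapsto\pi(g)\xi\pi'(g)^*$ on $L^2(A)$ and take the polar part of an invariant vector.

Let $O_n$ be the set of characters of $\bbZ^3$ of order exactly $2^{n+1}$. It is a single $\SL_3(\bbZ)$-orbit of size $7\cdot8^n$. Let $\pi_0$ be the natural representation of $\Gamma$ on $\ell^2(O_0)$. The subgroup $2\bbZ^3\rtimes\SL_3(\bbZ)$ has index $8$, and $(2v,g)\mapsto(v,g)$ is an isomorphism from it onto $\Gamma$. Let $\Ind(\pi)$ be the result of pulling $\pi$ back to this subgroup and inducing to $\Gamma$. It is a tuple of $8\times8$ monomial matrices whose nonzero entries are fixed words in the tuple $\pi$, so $\Ind(\bar y)$ makes sense for any tuple $\bar y$ of contractions.

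Put $\pi_{n+1}=\Ind(\pi_n)$. Since $\chi^2\in O_n$ if and only if $\chi\in O_{n+1}$, the restriction of $\pi_n$ to $\bbZ^3$ is the sum of the characters in $O_n$, each with multiplicity one. Hence $\pi_n$ is irreducible, of dimension $7\cdot8^n$.

In a II$_1$ factor let $S_n$ be the set of copies of $\pi_n$, and let $S=\bigcup_nS_n$. Each $S_n$ is a single conjugacy class. It will play the role of the number $n$.

\begin{lemma}\label{L.num}
There are $L\geq1$ and nonnegative formulas $\suc(\bar y,\bar y')$ and $\fac(\bar y)$ such that the following hold in all II$_1$ factors.
\begin{enumerate}[(a)]
\item\label{n.a} $\dist(S_n,S_m)\geq\kappa$ if $n\neq m$.
\item\label{n.b} The formula $\suc$ is $L$-Lipschitz. On $S_n\times S_m$ it is $0$ if $m=n+1$ and at least $\kappa$ otherwise.
\item\label{n.c} The formula $\fac$ vanishes on $S$. For every $\varepsilon>0$ there is $\varepsilon'>0$ such that $\bar y\in S$, $\suc(\bar y,\bar y')\leq\kappa/2$, and $\fac(\bar y')\leq\varepsilon'$ together imply $\dist(\bar y',S)\leq\varepsilon$.
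\end{enumerate}
\end{lemma}

\begin{proof}
Multiples of inequivalent irreducible representations have no nonzero intertwiner, which gives \ref{n.a}. Let $\suc(\bar y,\bar y')=d^*(\Ind(\bar y),1_8\otimes\bar y')$, computed in $\bbM_8(A)$. Then \ref{n.b} follows from \ref{n.a} applied in $\bbM_8(A)$.

Consider the class of II$_1$ factors with a representation of $\Gamma$ whose relative commutant is a factor. By property (T), the relative commutant of an ultraproduct of representations is the ultraproduct of the relative commutants. The class is thus closed under ultraproducts and ultraroots, and so it is the zero set of a nonnegative formula $\fac$. It includes $S$.

Suppose that \ref{n.c} fails for some $\varepsilon$, as witnessed by $\bar y_i\in S_{n_i}$ and $\bar y_i'$ in $A_i$ with $\fac(\bar y'_i)\to0$. Choose $\bar y_i''\in S_{n_i+1}$. In $\cA=\prod_\cU A_i$ we obtain representations $\pi'=(\bar y_i')$ and $\pi''=(\bar y_i'')$ with factorial relative commutants, such that $d^*(1_8\otimes\pi',1_8\otimes\pi'')\leq\kappa/2$. Taking an entry of an intertwiner, we see that $\pi'$ and $\pi''$ have a nonzero intertwiner. In the relative commutant of $\pi'\oplus\pi''$ in $\bbM_2(\cA)$, both diagonal corners are factors and an off-diagonal corner is nonzero. So this commutant is a factor, and $e_{11}$ and $e_{22}$ are equivalent in it. Hence $\pi'$ and $\pi''$ are conjugate. Lifting the conjugating unitary gives $\lim_\cU\dist(\bar y_i',S)=0$, a contradiction.
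\end{proof}

Fix $\eta=\kappa/(8L)$. A $[0,1]$-valued formula $\delta(\bar y)$, possibly with parameters, \emph{marks} $S$ in a II$_1$ factor if it is $0$ on $S$ and $1$ whenever $\dist(\bar y,S)\geq\eta$. We remove parameters by intersecting inductive sets, a device that goes back to J.~Robinson (\cite{Ro}).

\begin{lemma}\label{L.param}
If a formula with parameters marks $S$ in $A$, then so does a basic formula without parameters.
\end{lemma}

\begin{proof}
Suppose that $\delta(\bar a,\bar y)$ marks $S$. Choose $\varepsilon>0$ such that $\delta(\bar a,\bar y)\leq1/4$ when $\dist(\bar y,S)\leq\varepsilon$, and let $\varepsilon'$ be as in Lemma~\ref{L.num}\ref{n.c}. Let $\iota(\bar x)$ be the maximum of $\sup_{\bar y\in S_0}\delta(\bar x,\bar y)$ and
\[
\sup_{\bar y,\bar y'}\min\Bigl(1-\delta(\bar x,\bar y),\ 1-\frac{4\suc(\bar y,\bar y')}{\kappa},\ 1-\frac{\fac(\bar y')}{\varepsilon'},\ \delta(\bar x,\bar y')\Bigr).
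\]
If $\bar x=\bar a$ and the first three terms of the minimum are positive, then $\bar y$ is within $\eta$ of some $\bar y^0\in S$, and $\suc(\bar y^0,\bar y')\leq\kappa/2$. The fourth term is then at most $1/4$. So $\iota(\bar a)\leq1/4$. On the other hand, for any $\bar x$ with $\iota(\bar x)<1/2$, induction on $n$ shows that $\delta(\bar x,\cdot)<1/2$ on every $S_n$. Therefore $\sup_{\bar x}\min(1-\iota(\bar x),\delta(\bar x,\bar y))$ is at most $1/2$ on $S$, and at least $3/4$ when $\dist(\bar y,S)\geq\eta$. Apply (Sep).
\end{proof}

\subsection{Sets of natural numbers}\label{S.sets}
With $\theta$ as in Proposition~\ref{P.list}, let
\[
\psi(\bar x,\bar y_1,\dots,\bar y_4)=\inf_{\bar y_1',\dots,\bar y_4'}\Bigl(\theta(\bar x,\bar y_1',\dots,\bar y_4')+\max_jd^*(\bar y_j,\bar y_j')\Bigr).
\]
For every $\bar x$ this is $1$-Lipschitz in $(\bar y_1,\dots,\bar y_4)$ and constant on each set $S_{n_1}\times\dots\times S_{n_4}$. Denote its value there by $\psi(\bar x,\bar n)$. For a fixed $\bar n$ this is a formula in $\bar x$. Let
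\[
D_{\bar x}=\{\bar n\in\bbN^4:\psi(\bar x,\bar n)<\kappa/2\}.
\]
For $Y\subseteq\bbN$ let $D[Y]$ consist of all $(0,a,b,a+b)$ and $(1,a,b,ab)$ for $a,b\in\bbN$, and all $(2,a,a,a)$ for $a\in Y$. We say that $\bar x$ \emph{weakly codes} $Y$ if $D_{\bar x}=D[Y]$ and
\begin{equation}\label{eq.margin}
|\psi(\bar x,\bar n)-\kappa/2|\geq\kappa/4\quad\text{for all }\bar n .
\end{equation}
It \emph{codes} $Y$ if in addition \eqref{eq.margin} holds with $\kappa/2$ on the right-hand side.

\begin{lemma}\label{L.code}
For every $Y\subseteq\bbN$ there is a sequence $\bt^Y$ such that a tuple that lists $\bt^Y$ in $N$ codes $Y$ in $N\bo P$, for every finite factor $P$.
\end{lemma}

\begin{proof}
Let $\bt^Y$ enumerate the tuples $(\pi_{n_1},\dots,\pi_{n_4})$, for $\bar n\in D[Y]$, each acting on the tensor product of the four spaces. If $\bar a$ lists $\bt^Y$, then by Proposition~\ref{P.list}\ref{l.a}, in $N\bo P$ we have
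\[
\psi(\bar a,\bar n)=\inf_{(\bar y_1',\dots,\bar y_4')\in\cY}\max_j\dist(\bar y_j',S_{n_j}).
\]
For $\bar n\in D[Y]$ this is $0$ by Proposition~\ref{P.list}\ref{l.c}. For $\bar n\notin D[Y]$ it is at least $\kappa$, even when computed in $\prod_\cV(A_i\bo P)$. This follows from Proposition~\ref{P.list}\ref{l.b} and Lemma~\ref{L.num}\ref{n.a}, because matrix units in an ultraproduct of II$_1$ factors lift.
\end{proof}

\section{Arithmetic in tensor products}\label{S.arith}

Call a pair $(N,P)$ of II$_1$ factors \emph{wild} if $P$ is nonamenable or $N$ is not McDuff.

\begin{theorem}\label{T.mark}
There is a countable family of sequences of tuples of unitary matrices with the following property. If $(N,P)$ is wild and each of these sequences is listed by a tuple in $N$, then a basic formula without parameters marks $S$ in $N\bo P$.
\end{theorem}

A \emph{test} for a sequence $\bt$ in $N\bo P$ is a nonnegative formula $\rho$, with parameters from $N\bo P$ and evaluated there, that vanishes on every copy of every $\bar t_n$ in $N$ and is bounded away from $0$ on the nonstandard terms of $\bt$ in $N$. The following two lemmas provide tests.

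\begin{lemma}\label{L.nonam}
There are sequences $\bt^m$, for $m\geq2$, such that if $N$ and $P$ are II$_1$ factors and $P$ is nonamenable, then some $\bt^m$ has a test in $N\bo P$.
\end{lemma}

\begin{proof}
Fix $m$ and $n\geq1$ (the term with index $0$ is taken equal to the term with index $1$). Equip
\[
\Omega=\{1,\dots,n\}\times\{0,\dots,m-1\}^n
\]
with the uniform measure and write its points as $(i,g)$. Let $B_1$, $B_2$, and $B_3$ be the subalgebras of $\ell^\infty(\Omega)$ that consist of the functions of $(i,g_{<i})$, of $(i,g_{>i})$, and of $g$, respectively. For $l<m$ let $p_l$ be the indicator function of $\{(i,g):g_i=l\}$.

In $Q=B(\ell^2(\Omega))$ choose finite groups of unitaries $H_j$ whose commutants are the $B_j$. Let $Q_0$ be the matrix algebra indexed by $H_1\times H_2\times H_3$, let $\bar v$ be an expander for $Q_0$, and let $W_j=\sum_{h}h_j\otimes e_{hh}\in Q\otimes Q_0$. The $n$-th term of $\bt^m$ is
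\[
(\bar v,W_1,W_2,W_3,1-2p_0,\dots,1-2p_{m-1}).
\]
In any algebra of the form $Q\otimes Q_0\otimes A_0$, the map $E_j=E_{\bar v}\circ\Ad W_j\circ E_{\bar v}$ is the conditional expectation onto $B_j\otimes1\otimes A_0$. We claim that
\begin{equation}\label{eq.mart}
E_2((p_l-p_0)E_1(z))=0,\qquad \|E_2((p_l-p_0)E_3(z))\|_2^2\leq\tfrac1n\|z\|_2^2 .
\end{equation}
The first assertion holds because, given $i$, the coordinate $g_i$ is uniform and independent of the other coordinates. For the second, view $f=E_3(z)$ as an $A_0$-valued function of $g$. The martingale differences $\Delta_i=\mathbb E[f\mid g_{\geq i}]-\mathbb E[f\mid g_{>i}]$ are orthogonal. The restriction of $E_2((p_l-p_0)f)$ to a fixed $i$ is $\mathbb E[(1_{g_i=l}-1_{g_i=0})\Delta_i\mid g_{>i}]$. So the squared norm in question is at most $\frac1n\sum_i\|\Delta_i\|_2^2\leq\frac1n\|f\|_2^2$, as claimed.

Since $P$ is nonamenable, there are $m$, unitaries $u_0=1,u_1,\dots,u_{m-1}$ in $P$, and $c>0$ such that
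\begin{equation}\label{eq.nonam}
\max_l\|u_l^*\beta u_l-\beta\|_1\geq c
\end{equation}
for every positive operator $\beta$ of trace one on $L^2(P)$. Otherwise a weak$^*$ cluster point would be a $P$-central state on $B(L^2(P))$, and $P$ would be amenable (\cite[Theorem~5.1]{Co}). Let $U=\sum_lp_lu_l$ and
\[
\rho=1-\sup_{x,y}\|E_3(E_1(x)\,U\,E_2(y))\|_2^2 .
\]
For a copy of the $n$-th term of $\bt^m$ in $N$, take
\[
x(i,g)=u_{g_1}\cdots u_{g_{i-1}},\qquad y(i,g)=u_{g_{i+1}}\cdots u_{g_n}.
\]
Then $xUy$ is the unitary $(i,g)\mapsto u_{g_1}\cdots u_{g_n}$. It belongs to $B_3\otimes P$, so $\rho=0$.

Now consider a nonstandard term in $N\preceq\prod_\cV A_i$. The maps $E_j$ on the ultraproduct are ultraproducts of conditional expectations, and they leave $N$ invariant. They thus restrict to conditional expectations onto subalgebras $C_j\subseteq N$, and on $N\bo P$ the same expressions define $E_j\otimes\id$. The projections $p_l$ commute with each $C_j$.

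We work in $N\bo B(L^2(P))$ with the trace $\tau\otimes\operatorname{Tr}$. The conditional expectation $\Phi=E_2\otimes\id$ is a contraction for $\|\cdot\|_1$. By \eqref{eq.mart} and normality,
\begin{equation}\label{eq.indep}
\Phi((p_l-p_0)z)=0\quad\text{for }z\in C_j\bo B(L^2(P)),\ j=1,3 .
\end{equation}
Let $e\in1\otimes B(L^2(P))$ be the projection onto the trace vector. Then $\|a^*eb\|_1\leq\|a\|_2\|b\|_2$ for $a,b\in N\bo P$, where the $2$-norms are those of $N\bo P$.

Take unitaries $x\in C_1\bo P$ and $y\in C_2\bo P$, and put $w=xUy$, $f=E_3(w)$, and $\varepsilon=\|w-f\|_2$. By \eqref{eq.indep} for $j=1$, the positive element $\alpha=\Phi(p_lx^*ex)$ does not depend on $l$, and so its trace is $1/m$. Since $p_l$ commutes with $x$, $y$, and $e$, and since $u_l$ and $y$ belong to the range of $\Phi$,
\[
\Phi((p_l-p_0)w^*ew)=y^*(u_l^*\alpha u_l-\alpha)y .
\]
By \eqref{eq.indep} for $j=3$ we have $\Phi((p_l-p_0)f^*ef)=0$. As $\|w^*ew-f^*ef\|_1\leq2\varepsilon$, it follows that $\|u_l^*\alpha u_l-\alpha\|_1\leq2\varepsilon$ for all $l$. Applying \eqref{eq.nonam} to $\beta=m(\tau\otimes\id)(\alpha)$, we get $\varepsilon\geq c/(2m)$. Hence
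\[
\|E_3(xUy)\|_2^2=1-\varepsilon^2\leq1-c^2/(4m^2).
\]
By convexity in each of $x$ and $y$, the upper bound extends from unitaries to contractions. So $\rho\geq c^2/(4m^2)$.
\end{proof}

\begin{lemma}\label{L.nonMc}
Let $\bt^1$ be a sequence whose $n$-th term is an expander for $\bbM_{2^n}$. If $N$ and $P$ are II$_1$ factors and $N$ is not McDuff, then $\bt^1$ has a test in $N\bo P$.
\end{lemma}

\begin{proof}
By \cite[Theorem~4.2, (i)$\Leftrightarrow$(iv)$'$]{Ma}, in a separable II$_1$ factor that is not McDuff there are contractions $u_1,\dots,u_d$ and there is $K_1>0$ such that every element $\xi$ satisfies
\begin{equation}\label{eq.Ma}
\bigl\||\xi|-|\xi^*|\bigr\|_2^2\leq K_1\|\xi\|_2\Bigl(\sum_l\|[\xi,u_l]\|_2^2\Bigr)^{1/2}.
\end{equation}
This homogeneous inequality persists in elementary extensions, so we can fix such $\bar u$ and $K_1$ for $N$. Let $\rho(\bar v)$ be the infimum, over unitaries $w$, of
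\[
\rho_w=\Bigl(\sum_l\|w^*u_lw-E_{\bar v}(w^*u_lw)\|_2^2\Bigr)^{1/2}.
\]
If $\bar v$ generates a matrix subalgebra of $N$, then some unitary $w\in N\bo P$ conjugates it into $P$, and $\rho_w=0$.

Let $\bar v$ be a nonstandard term, as witnessed by $N\preceq\cA=\prod_\cV A_i$. We show that $\rho_w\geq1/K_1$ for every unitary $w\in\cA\bo P$. Fix $0<\varepsilon<1/2$ and a contraction $w'=\sum_{r=1}^ka_r\otimes b_r$ with $\|w-w'\|_2\leq\varepsilon$. Let $m$ be a power of $2$. The ultraproduct of the matrix algebras associated with $\bar v$ contains $m\times m$ matrix units $e_{ij}$, and they commute with the range of $E_{\bar v}$ in $\cA\bo P$.

For a family $z=(z_{ij})_{i,j\leq m}$ write $\tn{z}^2=\frac1m\sum_{i,j}\|z_{ij}\|_2^2$. Note that $\tn{(e_{ij}y)}=\tn{(ye_{ij})}=\|y\|_2$ for every $y$. The family $x_{ij}=we_{ij}w^*$ therefore satisfies $\tn{x}=1$ and $\sum_l\tn{[x,u_l]}^2\leq4\rho_w^2$. The family $x_{ij}'=w'e_{ij}w'^*$ satisfies $\tn{x-x'}\leq2\varepsilon$, and we get
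\[
1-2\varepsilon\leq\tn{x'}\leq1,\qquad\Bigl(\sum_l\tn{[x',u_l]}^2\Bigr)^{1/2}\leq2\rho_w+4\varepsilon\sqrt d .
\]
Let $q_i\in\cA$ be the join of the left supports of $a_re_{ii}$, for $r\leq k$. Then $\tau(q_i)\leq k/m$ and $q_ix'_{ij}=x'_{ij}$, while
\[
\tn{(x'_{ij}q_i)}^2\leq\frac1m\sum_{i,j}\|e_{ij}w'^*q_i\|_2^2=\frac1m\sum_i\|w'^*q_i\|_2^2\leq\frac km .
\]
Expand $x'_{ij}=\sum_s\xi_{ijs}\otimes b'_s$ with respect to a finite orthonormal family $(b'_s)$ in $P$. Each $\xi=\xi_{ijs}$ satisfies $q_i\xi=\xi$, hence $\tau(|\xi||\xi^*|)\leq\|\xi q_i\|_2\|\xi\|_2$ and
\[
\bigl\||\xi|-|\xi^*|\bigr\|_2^2\geq2\|\xi\|_2^2-2\|\xi q_i\|_2\|\xi\|_2 .
\]
Sum \eqref{eq.Ma} over all $\xi_{ijs}$, divide by $m$, and apply the Cauchy--Schwarz inequality on both sides. The result is
\[
2(1-2\varepsilon)^2-2\sqrt{k/m}\leq K_1\bigl(2\rho_w+4\varepsilon\sqrt d\bigr).
\]
Let $m\to\infty$, and then let $\varepsilon\to0$.
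\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.mark}]
For $m\geq1$ take the sequence whose $n$-th term is the concatenation of $\pi_n$ and the $n$-th term of $\bt^m$, acting on the tensor product of their spaces. If $(N,P)$ is wild, then some $\bt^m$ has a test $\rho$. Say that $\rho\geq c>0$ on the nonstandard terms. Let $\bar a$ list the corresponding concatenated sequence, let $\cY$ be as in Proposition~\ref{P.list}, and put
\[
\delta_0(\bar y)=\inf_{\bar y',\bar t}\bigl(\theta(\bar a,\bar y',\bar t)+d^*(\bar y,\bar y')+\rho(\bar t)\bigr).
\]
By Proposition~\ref{P.list}\ref{l.c}, $\delta_0$ vanishes on $S$. Since $\rho$ is uniformly continuous, there is $\varepsilon>0$ such that whenever $\delta_0(\bar y)<\varepsilon$, some $(\bar y'',\bar t'')\in\cY$ satisfies $d^*(\bar y,\bar y'')<\eta$ and $\rho(\bar t'')<c$. Such $\bar t''$ is not a nonstandard term, so the indices $n_i$ in Proposition~\ref{P.list}\ref{l.b} are constant on a set in $\cV$. Thus $\bar y''\in S$ and $\dist(\bar y,S)<\eta$. So $\min(1,\delta_0/\varepsilon)$ marks $S$, and Lemma~\ref{L.param} applies.
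\end{proof}

For a II$_1$ factor $A$, let $\cC(A)\subseteq\cW(A)$ be the families of subsets of $\bbN$ that are coded and weakly coded in $A$ (\S\ref{S.sets}). Sentences of second-order arithmetic are taken in the form of a nonempty string of set quantifiers followed by an arithmetical formula.

\begin{proposition}\label{P.transl}
For every basic formula $\delta$ there is a computable map $\sigma\mapsto\sigma^\delta$ from sentences of second-order arithmetic to basic sentences such that the following hold in every II$_1$ factor $A$ in which $\delta$ marks $S$.
\begin{enumerate}[(a)]
\item If $\sigma$ is true when its existential set quantifiers range over $\cC(A)$ and its universal ones over $\cW(A)$, then $\sigma^\delta=0$ in $A$.
\item If $\sigma$ is false when its existential set quantifiers range over $\cW(A)$ and its universal ones over $\cC(A)$, then $\sigma^\delta=1$ in $A$.
\end{enumerate}
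\end{proposition}

\begin{proof}
Let every tuple at distance less than $\eta$ from $S_n$ represent $n$, and let $0$ and $1$ stand for truth and falsity. By Lemma~\ref{L.num}, the choice of $\eta$, and (Sep), there are basic formulas that give the truth values of equality and of the successor relation on representatives. Likewise, a basic formula gives the truth value of $\bar n\in D_{\bar x}$ for all $\bar x$ that satisfy \eqref{eq.margin}. Translate negation by $1-\varphi$, conjunction by $\max$, and $\exists n\,\varphi$ by $\inf_{\bar y}\max(\delta(\bar y),\varphi)$. By induction, this gives the truth value of every first-order formula in $\bbN$ with successor and finitely many such relations $D_{\bar x}$.

The formula
\[
\inf_{\bar y_1,\dots,\bar y_4}\Bigl(|\psi(\bar x,\bar y_1,\dots,\bar y_4)-\kappa/2|+\kappa\max_j\delta(\bar y_j)\Bigr)
\]
is at least $3\kappa/8$ if $\bar x$ codes a set, and at most $\kappa/4$ if \eqref{eq.margin} fails. The assertion that $D_{\bar x}$ has the form $D[Y]$ is first-order, by the recursion equations for addition and multiplication. So there is a $[0,1]$-valued basic formula $g(\bar x)$, depending only on $\delta$, that is $0$ if $\bar x$ codes a set and is $1$ unless $\bar x$ weakly codes a set.

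Read addition and multiplication off the relation that corresponds to the first set variable. Translate $\exists Y\varphi$ by $\inf_{\bar x}\max(g(\bar x),\varphi)$ and $\forall Y\varphi$ by $\sup_{\bar x}\min(1-g(\bar x),\varphi)$. Both assertions follow by induction on the number of set quantifiers. The translation is computable because it uses only finitely many fixed basic formulas.
\end{proof}

\begin{corollary}\label{C.soa}
If $(M,P)$ is wild, then true second-order arithmetic is computable from the theory of $M^\cU\bo P$.
\end{corollary}

\begin{proof}
The pair $(M^\cU,P)$ is wild, and every sequence is listed in $M^\cU$. Apply Theorem~\ref{T.mark}, Lemma~\ref{L.code}, and Proposition~\ref{P.transl}.
\end{proof}

\section{Applications to tracial von Neumann algebras}\label{S.vNA}

\subsection{Preservation}
We begin with the positive part of Theorem~\ref{T.main}, which is a combination of results in \cite{FG}.

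\begin{proposition}\label{P.pos}
In Theorem~\ref{T.main}, \eqref{m1} implies \eqref{m2}.
\end{proposition}

\begin{proof}
Being type I is preserved by elementary equivalence (\cite[\S 4]{FG}), so the first alternative in \eqref{m1} is covered by \cite[Theorem~1]{FG}. Assume the second. By \cite{Co}, $P$ is the direct sum of a type I algebra and $R\bo Z$ with $Z$ abelian. By \cite[Theorem~1]{FG} again, we may therefore assume that $P=R$. By Lemma~\ref{L.LS}, applied first in $N_1$ and then in $N_2$, we may assume that $N_1$ and $N_2$ are separable. They have the same type I central projection, so we may also assume that they have no type I part. By Lemma~\ref{L.fibers}, almost all of their fibers are then McDuff.

If $A$ is a separable McDuff factor, then $a\mapsto a\otimes1$ is a pointwise limit of isomorphisms $A\to A\bo R$, and so it is elementary. By taking direct integrals,
\begin{equation}\label{eq.McD}
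A\preceq A\bo R\quad\text{if almost all fibers of $A$ are McDuff II$_1$ factors.}
\end{equation}
Write $R$ as the closure of an increasing union of the algebras $\bbM_{2^n}$. Their relative commutants are isomorphic to $R$, so \eqref{eq.McD} gives $N_j\otimes\bbM_{2^n}\preceq N_j\bo R$ for $j=1,2$. Also $N_1\otimes\bbM_{2^n}\preceq N_2\otimes\bbM_{2^n}$. Hence every formula has the same values in $N_1\bo R$ and in $N_2\bo R$ on a dense set of tuples from $N_1\bo R$.
\end{proof}

\subsection{Arithmetic in the fibers}
Fix a set $X\subseteq\bbN$ that is $\Sigma^1_2$ but not $\Delta^1_2$. (Here and below, these classes are lightface.) There are trees $T(n,Y)\subseteq\bbN^{<\bbN}$, computable uniformly from $n\in\bbN$ and $Y\subseteq\bbN$, such that $n\in X$ if and only if $T(n,Y)$ has no infinite branch for some $Y$. Let $\sigma_n$ be the sentence
\begin{quote}
there is $Y$ such that no $g\colon\bbN\to\bbN$ pointwise bounds an infinite branch of $T(n,Y)$,
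\end{quote}
where functions are identified with subsets of $\bbN$ by pairing. By K\"onig's lemma it has the form $\exists Y\forall g$ followed by an arithmetical formula.

\begin{proposition}\label{P.X}
Suppose that $M$ and $P$ are separable and that \eqref{m1} of Theorem~\ref{T.main} fails. Then there are a separable $N\succeq M$ and a basic formula $\delta$ such that
\[
X=\{n:(\sigma_n^\delta)^A<1/2\}
\]
for all $A$ in a set of fibers of $N\bo P$ of positive measure.
\end{proposition}

\begin{proof}
Let $z$ be the central projection of the type II part of $M$. For a sequence $\bt$, choose copies of the tuples $\bar x_\nu$ in $Mz$ and let $\bar a^{\bt}\in M^\cU$ be their ultraproduct. We claim that if $N\preceq M^\cU$ is separable and contains $M$ and $\bar a^\bt$, then $\bar a^\bt_\omega$ lists $\bt$ in almost every II$_1$ fiber $N_\omega$.

Let $F_k$ be the closure of the set of types of copies of $\bar x_\nu$, for $\nu\geq k$, in II$_1$ factors. For $\nu\geq k$ the fiber types of the chosen copy of $\bar x_\nu$ in $Mz$ lie in $F_k$. Since $F_k$ is closed, Lemma~\ref{L.fibers} shows that almost all fiber types of $\bar a^\bt$ in $Nz$ lie in $\bigcap_kF_k$. A tuple with such a type in a separable factor lists $\bt$, by countable saturation of ultraproducts. As $Nz$ is the type II part of $N$, the claim follows.

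Using Lemma~\ref{L.LS}, we build separable algebras $N_0\subseteq N_1\subseteq\cdots$ with $N_j\preceq M^\cU$ and $N_j\bo P\preceq M^\cU\bo P$. For $n\in X$ choose $Y_n$ such that $T(n,Y_n)$ has no infinite branch. Let $N_0$ contain $M$, and let it contain $\bar a^\bt$ whenever $\bt$ is one of the sequences of Theorem~\ref{T.mark} or one of the $\bt^{Y_n}$.

Given $N_j$, fix a countable dense set $\mathcal B_j$ of tuples of contractions in $N_j\bo P$, of the length appropriate for $\psi$. Let $\bar b\in\mathcal B_j$ and $n\notin X$. On the set of II$_1$ fibers of $N_j\bo P$ in which $D_{\bar b}$ has the form $D[Y]$, the set $Y$ is a Borel function of the fiber type of $\bar b$. Every $T(n,Y)$ has an infinite branch, and by the Jankov--von Neumann theorem one can be chosen measurably in $Y$. A finite Borel measure on $\bbN^\bbN$ is concentrated on a $\sigma$-compact set. So there are countably many functions $g$ such that, in almost every fiber under consideration, one of them bounds an infinite branch of $T(n,Y)$. Put $\bar a^{\bt^g}$ into $N_{j+1}$ for all these $g$, for all $\bar b\in\mathcal B_j$, and for all $n\notin X$.

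Let $N$ be the closure of $\bigcup_jN_j$. Then $M\preceq N\preceq M^\cU$ and $N_j\bo P\preceq N\bo P$. The fibers of $N\bo P$ are the factors $N_\omega\bo P_{\omega'}$, with the product measure. Since \eqref{m1} fails, and since a direct integral of amenable algebras is amenable (\cite{Co}), Lemma~\ref{L.fibers} shows that the pairs $(N_\omega,P_{\omega'})$ are wild on a set of positive measure. For almost every wild pair, the factor $A=N_\omega\bo P_{\omega'}$ has the following properties.
\begin{enumerate}[(i)]
\item Some basic formula $\delta$ marks $S$ in $A$.
\item $Y_n\in\cC(A)$ for all $n\in X$.
\item If $n\notin X$ and $Y\in\cW(A)$, then some $g\in\cC(A)$ bounds an infinite branch of $T(n,Y)$.
\end{enumerate}
The first two follow from the claim, Theorem~\ref{T.mark}, and Lemma~\ref{L.code}. For (iii), note that $\bigcup_j\mathcal B_j$ gives a dense set of tuples in almost every fiber. If $\bar x$ weakly codes $Y$ in such a fiber, then by \eqref{eq.margin} and uniform continuity of $\psi$, some $\bar b$ in some $\mathcal B_j$ satisfies $D_{\bar b}=D[Y]$ there. By Lemma~\ref{L.fibers}, the fiber type of $\bar b$ has the same distribution in $N\bo P$ as in $N_j\bo P$. So, outside of a null set, one of the functions chosen for $\bar b$ and $n$ is as required.

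By Proposition~\ref{P.transl}, the value of $\sigma_n^\delta$ in $A$ is $0$ for $n\in X$ and $1$ for $n\notin X$. There are only countably many basic formulas, so one $\delta$ works on a set of positive measure.
\end{proof}

\subsection{Proofs of Theorem~\ref{T.main} and Theorem~\ref{T.converse}}
We need to code algebras by reals. Every separable tracial von Neumann algebra is the GNS algebra $A_\chi$ of a character $\chi$ (a normalized positive definite class function) of the free group $\bbF_\infty$. Moreover, $\chi$ is the barycenter of a unique probability measure $\mu$ on the factorial characters, and $\int^\oplus A_{\chi'}\,d\mu(\chi')$ is the central decomposition of $A_\chi$ (\cite{Th}). Code a character by the element of $2^\bbN$ that records the rational cuts of the real and imaginary parts of its values. Code a measure on $2^\bbN$ by the cuts of its values on cylinders.

By the Kaplansky density theorem, quantifiers in $A_\chi$ may be restricted to the elements of the group ring over $\bbQ[i]$ that are contractions in $A_\chi$. The value of a basic formula at such elements is therefore arithmetical in $\chi$, uniformly in the formula. So the relation $A_\chi\equiv A_{\chi'}$ is $\Delta^1_1$. The same is true of the relation ``the even-indexed generators of $A_{\chi'}$ have character $\chi$ and generate an elementary submodel'', by which we code the separable elementary extensions of $A_\chi$. Factoriality, characters of tensor products, and barycenters are arithmetical in the data. Finally, by induction on its definition, the $\mu$-measure of an arithmetical set is arithmetical in $\mu$, uniformly in that definition.

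\begin{proof}[Proof of Theorem~\ref{T.main}]
By Proposition~\ref{P.pos}, \eqref{m1} implies \eqref{m2}. Since elementarily equivalent algebras have a common elementary extension, \eqref{m2} implies \eqref{m3}. Clearly \eqref{m3} implies \eqref{m4}.

Suppose that some pair satisfies \eqref{m4} but not \eqref{m1}. The set of theories in \eqref{m4} is a Borel image of a Borel set. By the perfect set theorem for analytic sets, it is countable. Hence there is a real $Z$ that codes separable algebras $M$ and $P$ and a sequence $(\mu_j)$ of probability measures on factorial characters such that:
\begin{enumerate}[(A)]
\item Condition \eqref{m1} fails for $M$ and $P$.
\item For every separable $N\succeq M$ there is $j$ such that $N\bo P\equiv A_{\chi_j}$, where $\chi_j$ is the barycenter of $\mu_j$.
\end{enumerate}
Condition (B) is $\Pi^1_1$ in $Z$. By Lemma~\ref{L.fibers} and \eqref{eq.McD}, condition (A) says the following. Both $M$ and $P$ contain a possibly nonunital copy of $R$, and either $P$ is not hyperfinite, or some nonzero central summand $Mz$ contains $R$ unitally and satisfies $Mz\not\equiv Mz\bo R$. This is a $\Sigma^1_2$ condition.

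By the Novikov--Kond\^o--Addison basis theorem, every nonempty $\Sigma^1_2$ set of reals has a $\Delta^1_2$ member (\cite[\S 4E]{Mo}). We may thus assume that $Z$ is $\Delta^1_2$, possibly after changing $M$ and $P$. Let $N$ and $\delta$ be given by Proposition~\ref{P.X} for this pair, and let $j$ be given by (B). Let $\mu'$ be the image of $\mu_j$ under the map
\[
\chi\mapsto\{n:(\sigma_n^\delta)^{A_\chi}<1/2\}.
\]
By Lemma~\ref{L.fibers}, $X$ is an atom of $\mu'$. Since the sequence $(\sigma_n^\delta)$ is computable, the values of $\mu'$ on cylinders are computable from the $\omega$-jump $Z^{(\omega)}$.

An atom of a measure on $2^\bbN$ is computable from that measure: start from a cylinder in which the atom carries more than two thirds of the mass, and keep passing to the heavier half. So $X$ is computable from $Z^{(\omega)}$, and is therefore $\Delta^1_2$. This contradicts the choice of $X$.
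\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.converse}]
If one of the algebras is type I, this is \cite[Theorem~1]{FG}. Suppose that neither is. The type II part of $P^\cU$ contains $R^\cU$, and hence $L(\bbF_2)$. Take a separable $P_1\preceq P^\cU$ that contains this copy of $L(\bbF_2)$, and a separable $M_0\preceq M$. Then $P_1$ is nonamenable, and $M_0$ is not type I (\cite[\S 4]{FG}). So \eqref{m1} of Theorem~\ref{T.main} fails for $M_0$ and $P_1$, and \eqref{m4} fails with it.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T.main} characterizes $R$ as the only separable II$_1$ factor $P$ such that tensoring with $P$ preserves elementary equivalence among the models of at least one complete theory of II$_1$ factors.

Corollary~\ref{C.soa} gives explicit failures of preservation. The theory of an algebra with a computable character is hyperarithmetical. Hence $M^\cU\bo P\not\equiv M\bo P$ for every wild pair of such algebras. For instance, if $G$ is a finitely generated nonamenable ICC group with solvable word problem, then $R^\cU\bo L(G)\not\equiv R\bo L(G)$.

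Finally, \eqref{m3} does not imply \eqref{m1} when $P$ is allowed to be nonseparable.

\begin{proposition}\label{P.big}
There is a nonamenable II$_1$ factor $P$ such that $N\bo P\equiv P$ for every II$_1$ factor $N$.
\end{proposition}

\begin{proof}
Let $\mathbf a$ be a finite list of sequences of contractions in $N$. Define its $0$-type to be its joint $*$-distribution, and its $(n+1)$-type to be the set of $n$-types of its extensions by one more sequence. Write $N\sim N'$ if the empty list has the same $n$-type in $N$ and in $N'$ for all $n$. This relation has only set-many classes.

Suppose that $\mathbf a$ in $N$ and $\mathbf a'$ in $N'$ have the same $n$-type, and let $\alpha\colon W^*(\mathbf a)\to W^*(\mathbf a')$ be the induced isomorphism. Then, for any $P$,
\[
\varphi^{N\bo P}(\bar b)=\varphi^{N'\bo P}((\alpha\otimes\id)(\bar b))
\]
for all $\bar b$ in $W^*(\mathbf a)\bo P$ and all basic $\varphi$ of quantifier depth at most $n$. This follows by induction on $n$, because every element of $N\bo P$ lies in $W^*(\mathbf c)\bo P$ for some sequence $\mathbf c$, and similarly for $N'$. So $N\sim N'$ implies $N\bo P\equiv N'\bo P$.

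Let $P$ be the tensor product of $L(\bbF_2)$ and infinitely many copies of a representative of each class of II$_1$ factors. If $N'$ represents the class of $N$, then $N\bo P\equiv N'\bo P\cong P$.
\end{proof}

This proposition concerns elementary equivalence only. We have not addressed whether \eqref{m2} implies \eqref{m1} for nonseparable $P$.

\end{document}
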